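\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\one}{\mathbf{1}}

\title{Search frictions order competing menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Firms post price--quality menus to consumers who privately know their taste for quality and see a random number of offers. With a continuum of tastes, a convex cost and a regular taste density, such as a truncated normal, an equilibrium exists and is unique among all distributions over menus. Of any two equilibrium menus, one gives every consumer weakly more utility and weakly higher quality. The menus lie on a single path from monopoly to efficiency. Search frictions determine only how the firms spread out along this path.
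\end{abstract}

Mobile phone operators each sell a range of plans, and most customers compare only a few operators. An operator could target light users and leave heavy users to its rivals, in which case the best deal would depend on who is asking. Alternatively, some operators could be more generous than others to everyone. The second pattern is the known prediction when there are two types of consumer. Whether it holds for a continuum of types and general functional forms, and whether other equilibria coexist with it, has to my knowledge remained open. This paper answers both questions under a regularity condition on the type density.

The model combines the screening problem of \cite{MR} with the random sampling of \cite{BJ}. Each firm posts a menu of qualities and prices. Each consumer sees the menus of a random number of firms and picks the best contract on them, if any. Some consumers see one menu and others several, so firms offer different menus in equilibrium.

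A firm that gives more utility to one type gains marginal buyers from its rivals and loses revenue on inframarginal ones. Balancing these effects for all types at once determines a path of increasingly generous menus. The obstacle is that the balance may call for giving a higher type a lower quality, which is not incentive compatible. The regularity condition prevents this everywhere on the path.

Uniqueness comes from a deviation that is always feasible: a firm keeps its own contracts and adds those of a menu on the path. If no firm gains from such an addition, then not too many offers fall short of the path, which bounds industry profit from above. The bound equals what firms can guarantee by charging monopoly prices to their captive customers. Equality in the bound forces every menu onto the path.

The closest work is \cite{GGM}, who introduce the model and the notion of an ordered equilibrium and solve the two-type case. They show that the least generous menu is the monopoly one, and that more generous menus distort quality less and earn a larger share of their profit from low types. Describing equilibrium by a path of menus is their idea. For a continuum of types, the equilibria I know of are explicit solutions for uniform tastes and quadratic surplus \citep{GGM,GGM2}. The present paper proves existence without a closed form, and proves uniqueness without assuming that menus are ordered or smooth.

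\cite{LSVZ} add adverse selection and characterise the unique equilibrium with two types. Their extension to finitely many types uses additional conditions. \cite{FM} study the choice of product lines in a duopoly with information frictions.

In \cite{AV} and \cite{RS}, market power comes from brand preferences and the equilibria studied are pure. \cite{CS} analyse screening by vertically differentiated firms, which serve different ranges of types. Here firms are identical and their product lines coincide.

Section~\ref{sec:model} describes the market. Section~\ref{sec:results} constructs the path and proves the main theorem. Section~\ref{sec:ext} endogenises search and entry, and Section~\ref{sec:disc} discusses the implications and the cases not covered.

\section{Screening with random samples of firms}
\label{sec:model}

There is a unit mass of firms and a unit mass of consumers. A consumer's type $\theta\in[0,1]$ has cdf $H$ with a positive, continuously differentiable density $h$. Write $g=h'/h$. Buying quality $q\in[0,Q]$ at price $p$ yields $\theta q-p$ to the consumer and $p-c(q)$ to the firm. The cost $c$ is $C^1$ on $[0,Q]$ and $C^2$ with $c''>0$ on $(0,Q]$, and $c(0)=c'(0)=0$, $c'(Q)\geq1$. Surplus $S(\theta,q)=\theta q-c(q)$ is maximised at $q^*(\theta)=(c')^{-1}(\theta)$.

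A menu is a compact set of contracts $(q,p)$ with $p\geq0$ that contains the outside option $(0,0)$. As usual, a menu is identified with the utility $u(\theta)$ it gives to each type. The set $\U$ of menus then consists of the convex functions on $[0,1]$ with $u(0)=0$ and slopes in $[0,Q]$, with the uniform metric. Almost every type chooses quality $u'(\theta)$. The \emph{margin} on type $\theta$ and the profit from a unit mass of captive consumers are
\[
\pi_u(\theta)=S(\theta,u'(\theta))-u(\theta),\qquad J(u)=\int_0^1\pi_u\,dH .
\]
The functional $J$ is strictly concave on $\U$. It is continuous, because the derivatives of a convergent sequence of convex functions converge almost everywhere. The union of two menus is their pointwise maximum $u\vee w\in\U$. Two menus have the same slope, and thus the same margin, at almost every type that they give the same utility.

Independently of her type, a consumer sees $n\geq1$ random firms with probability $\omega_n$, where $0<\omega_1<1$ and $\sum_n n\omega_n<\infty$. She buys from the firm that offers her the most utility and breaks ties uniformly. Define
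\[
\Psi(r)=\sum_n\omega_nr^n,\qquad \Phi(r)=\Psi'(r),\qquad r\in[0,1].
\]
Suppose menus are distributed according to $\mu$. A firm that offers utility $x$ to type $\theta$ has sales $X_\mu(\theta,x)=\sum_n n\omega_nw_n$, where $w_n$ is the probability that $x$ is chosen over $n-1$ independent draws from $\mu$. Thus
\begin{equation}\label{sales}
X_\mu(\theta,x)\geq\Phi\big(\mu\{u:u(\theta)<x\}\big),
\end{equation}
with equality if $\mu\{u:u(\theta)=x\}=0$. The profit from menu $u$ is
\[
\Pi(u,\mu)=\int_0^1X_\mu(\theta,u(\theta))\,\pi_u(\theta)\,dH(\theta).
\]
An \emph{equilibrium} is a Borel probability measure $\mu$ on $\U$ such that $\mu$-almost every menu maximises $\Pi(\cdot,\mu)$ over $\U$.

To state the regularity condition, let $D(\theta,k)=2+(\theta-k)g(\theta)$. Put $\varphi_k(\theta)=1/D(\theta,k)$ if $D(\theta,k)>0$, and $\varphi_k(\theta)=\infty$ otherwise. The following is assumed throughout:
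\begin{equation}\label{R}
\text{for every }k\in[0,1),\ \varphi_k\text{ is convex on }[k,1].\tag{R}
\end{equation}
Concavity of $(\theta-k)g(\theta)$ on $[k,1]$ is sufficient, and is preserved when densities are multiplied. It holds if $h$ is the exponential of a concave quadratic. It also holds if $h=\ell^\gamma$ with $\ell$ positive and affine and $\gamma\geq0$, because then $(\theta-k)g(\theta)=\gamma(1-\ell(k)/\ell(\theta))$. So (\ref{R}) covers uniform and linear densities and truncated exponential and normal densities. It also covers gamma and beta densities with shape parameters at least $1$, truncated to an interval on which they are positive. The condition restricts neither $c$ nor $\omega$.

\section{Monopoly, the path of menus and equilibrium}
\label{sec:results}

The path starts at the monopoly menu. Let $\xi(\theta)=\theta-(1-H(\theta))/h(\theta)$ be the virtual value, and $k^m=\max\{0,\xi\}$. Define $V_0(\theta)=\int_0^\theta q^*(k^m(x))\,dx$ and $J^m=J(V_0)$.

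\begin{lemma}\label{lem:mon}
The virtual value has a unique zero $\theta^m\in(0,1)$ and increases above it, so $V_0\in\U$ and $J^m>0$. Also, $D(\theta,0)>0$ on $[0,\theta^m]$. Every $u\in\U$ satisfies $J(u)\leq J(u\vee V_0)$, with equality only if $u\geq V_0$.
\end{lemma}
\begin{proof}
Suppose $\xi(\theta_0)=k\in[0,1)$, so $k<\theta_0<1$. The function $1-H(\theta)-(\theta-k)h(\theta)$ is zero at $\theta_0$, is negative at $1$ and has derivative $-h(\theta)D(\theta,k)$. Hence $D(\cdot,k)$ is positive somewhere above $\theta_0$. By (\ref{R}), the subset of $[k,1]$ on which it is positive is an interval, and this interval contains $k$. So $D(\cdot,k)>0$ on $[k,\theta_0]$. The first two claims follow, because $\xi'(\theta)=D(\theta,\xi(\theta))$, $\xi(0)<0$, $\xi(1)=1$ and $\xi<1$ on $[0,1)$.

For any Lipschitz $w$ with $w(0)=0$ and slopes in $[0,Q]$, convex or not, integration by parts gives
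\begin{equation}\label{virtual}
J(w)=\int_0^1[\xi w'-c(w')]\,dH.
\end{equation}
So $V_0$ is the unique maximiser of $J$ among such functions. Finally, $J(u\vee V_0)-J(u)=J(V_0)-J(\min\{u,V_0\})$.
\end{proof}

The following heuristic, which no proof relies on, explains how the path should continue. Index the menus $V_t$ so that the sales of $V_t$ are $e^t$ times those of $V_0$. Equating the gain from marginal buyers to the loss on inframarginal ones gives
\[
\partial_tV=\frac{S(\theta,\partial_\theta V)-V}{D(\theta,k)-\partial_\theta k},\qquad k=c'(\partial_\theta V).
\]
At $t=0$, the denominator vanishes for the types who buy and the numerator for those who do not. Nor is it evident that solutions stay convex in $\theta$. The construction therefore works on a finite grid, starts slightly away from monopoly, and then takes a limit.

Fix $\eta\in(0,1)$ and an integer $N>\max|g|$. Let $\delta=1/N$ and $\theta_i=i\delta$. Define weights by $h_0=h(0)$ and $h_i=h_{i-1}/(1-\delta g(\theta_{i-1}))$, so that $\max_i|h_i-h(\theta_i)|\to0$ as $N\to\infty$. For a nondecreasing vector of utilities $v\in\mathbb{R}^N$, put
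\begin{gather*}
d_i=\frac{v_{i+1}-v_i}{\delta},\quad q_i=\min\{d_i,q^*(\theta_i)\}\quad(i<N),\qquad q_N=q^*(1),\\
k_i=c'(q_i),\qquad \beta_i=\frac{\theta_i-k_i}{\delta}\geq0,\qquad y_i=S(\theta_i,q_i)-v_i .
\end{gather*}
Note that $\beta_N=0$, and set $k_0=\beta_0=0$. The margin $y_i$ is concave and $C^1$ in $v$, with $\partial y_i/\partial v_i=-(1+\beta_i)$ and $\partial y_i/\partial v_{i+1}=\beta_i$. Hence $J_N(v)=\delta\sum_{i=1}^Nh_iy_i$ is concave and $\partial J_N/\partial v_i=-\delta h_im_i$, where
\begin{equation}\label{m}
m_i=1+\beta_i-\frac{h_{i-1}}{h_i}\beta_{i-1}=D(\theta_{i-1},k_{i-1})-\frac{k_i-k_{i-1}}{\delta}.
\end{equation}
The weights were chosen to make the second equality exact.

Let $O$ be the open set of $v$ at which all $d_i$, $y_i$ and $m_i$ are positive. On $O$, consider the locally Lipschitz system
\begin{equation}\label{ode}
\dot v_i=a_i:=\frac{y_i}{m_i}.
\end{equation}
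Start it at $v_1=0$ and $d_i=q^*(k^\eta(\theta_i))$, where $k^\eta(\theta)=(1-\eta)k^m(\theta)+\eta\theta$. Put $L=2+\max|g|$. The next lemma shows that the system never violates incentive compatibility.

\begin{lemma}\label{lem:grid}
For all large $N$, the initial point is in $O$ and the solution of (\ref{ode}) exists for all $t\geq0$. At all times,
\[
0<y_i\leq y_{i+1},\qquad q_i\leq d_i\leq q_{i+1},\qquad 0<m_i\leq L,\qquad 0\leq k_i-k_{i-1}\leq L\delta .
\]
Moreover, $a_i-a_j\leq\epsilon_{N,\eta}$ at all times for $i\leq j$, where $\lim_{\eta\to0}\limsup_{N\to\infty}\epsilon_{N,\eta}=0$.
\end{lemma}
\begin{proof}
Let $C$ be the set of $v\in O$ with $y_1\leq\dots\leq y_N$. By definition,
\begin{equation}\label{dy}
y_{i+1}-y_i=S(\theta_{i+1},q_{i+1})-S(\theta_{i+1},q_i)-\delta(d_i-q_i).
\end{equation}
The function $S(\theta_{i+1},\cdot)$ strictly increases up to $q^*(\theta_{i+1})$, so $q_i\leq q_{i+1}$ on $C$. If $d_i>q_i$, then $q_i$ is efficient for $\theta_i$, so the difference of surpluses in (\ref{dy}) is at most $\delta(q_{i+1}-q_i)$. Hence $d_i\leq q_{i+1}$ on $C$. The bounds on $m_i$ and $k_i-k_{i-1}$ hold on $C$ by (\ref{m}).

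\emph{The initial point.} Here $q_i=d_i$, and $k_i=k^\eta(\theta_i)$ is positive and increasing. So $y_1>0$, and $y_i$ increases in $i$ by (\ref{dy}). Because $D$ is affine in $k$ and $\xi'=D(\theta,\xi)$,
\[
D(\theta,k^\eta(\theta))-(k^\eta)'(\theta)=\eta+(1-\eta)D(\theta,0)\one_{\{\theta<\theta^m\}}\geq\eta\qquad(\theta\neq\theta^m).
\]
By (\ref{m}), $m_i$ is the average of this function over $[\theta_{i-1},\theta_i]$, up to an error that is uniformly $o(1)$ as $N\to\infty$. Thus the initial point lies in $C$ for large $N$.

Let $\epsilon_{N,\eta}$ be the initial value of $\max_{i\leq j}(a_i-a_j)$, and take $i<j$. If $\theta_{j-1}\geq\theta^m$, then $m_j=\eta+o(1)$, $m_i\geq\eta-o(1)$ and $y_i\leq y_j\leq Q$, so $a_i-a_j\leq o(1)$. Otherwise $\theta_i<\theta^m$, so $y_i\leq q_i\leq q^*(\eta)$, while $m_i\geq\min\{1,\min_{[0,\theta^m]}D(\cdot,0)\}-o(1)$. This proves the claim about the limit of $\epsilon_{N,\eta}$.

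\emph{Invariance of $C$.} The Jacobian of $v\mapsto y$ is triangular and invertible. By Nagumo's invariance theorem, a solution that starts in $C$ stays in $C$ as long as it exists in $O$, provided that $\dot y_{i+1}\geq\dot y_i$ at each point of $C$ with $y_{i+1}=y_i$. Denote this common margin by $y$. We have
\begin{align}
\dot y_i&=\beta_i(a_{i+1}-a_i)-a_i,\label{ydot}\\
\dot y_{i+1}-\dot y_i&=\beta_{i+1}(a_{i+2}-a_{i+1})-(1+\beta_i)(a_{i+1}-a_i),\label{gap}
\end{align}
where terms with index $N+1$ have a zero coefficient.

If $\beta_i=0$, then $m_{i+1}=1+\beta_{i+1}$ and $m_i\leq1$. So (\ref{gap}) equals $\beta_{i+1}a_{i+2}-y+a_i\geq0$.

If $\beta_i>0$, then $d_i=q_i$, and (\ref{dy}) gives $q_{i+1}=q_i$. Write $k=k_i=k_{i+1}$. Now $\beta_{i+1}=1+\beta_i>0$, so $i+2\leq N$ and (\ref{gap}) equals $\beta_{i+1}(a_{i+2}-2a_{i+1}+a_i)$. By (\ref{m}), $m_{i+1}=D(\theta_i,k)$ and $m_{i+2}\leq D(\theta_{i+1},k)$. Therefore $a_{i+1}=y\varphi_k(\theta_i)$ and $a_{i+2}\geq y\varphi_k(\theta_{i+1})$. It remains to show that
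\begin{equation}\label{need}
1/m_i+\varphi_k(\theta_{i+1})\geq2\varphi_k(\theta_i).
\end{equation}
If $\beta_i\geq1$, then $\theta_{i-1}\geq k$. Since $k_{i-1}\leq k$, we have $\beta_{i-1}\geq\beta_i-1$, so $m_i\leq D(\theta_{i-1},k)$ by (\ref{m}). Then (\ref{R}) gives (\ref{need}). If $\beta_i<1$, apply (\ref{R}) to the points $k<\theta_i<\theta_{i+1}$ and use $\varphi_k(k)=1/2$:
\[
2\varphi_k(\theta_i)\leq\frac{1+2\beta_i\varphi_k(\theta_{i+1})}{1+\beta_i}\leq\frac{1}{1+\beta_i}+\varphi_k(\theta_{i+1}).
\]
This gives (\ref{need}), because $m_i\leq1+\beta_i$.

\emph{Speeds.} Each $\beta_i$ with $0<i<N$ is a nonincreasing, locally Lipschitz function of $d_i$. So at almost every time, $\dot\beta_i$ is a nonpositive multiple of $a_{i+1}-a_i$. Differentiating $a_i=y_i/m_i$ and using (\ref{m}) and (\ref{ydot}) yields
\[
\dot a_i=A_i(a_{i+1}-a_i)+B_i(a_{i-1}-a_i)-a_i^2/y_i
\]
almost everywhere, with $A_i,B_i\geq0$ and $A_N=B_1=0$. Hence $\max_ia_i$ is nonincreasing in time. If $\max_{i\leq j}(a_i-a_j)$ is positive and attained at $(i,j)$, then $a_i$ is at least as large as its neighbours and $a_j$ is at most as large as its neighbours. In that case $\dot a_i-\dot a_j\leq a_j^2/y_j-a_i^2/y_i<0$. So this maximum never exceeds $\epsilon_{N,\eta}$.

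\emph{Global existence.} Since $m_1=1+\beta_1$, equation (\ref{ydot}) gives $\dot y_1\geq-y_1$. So on a bounded time interval, all $y_i$ are bounded away from zero. The same holds for $d_i\geq q_1\geq y_1$ and for $m_i=y_i/a_i$. Also $0\leq v_i\leq Q$. The solution therefore stays in a compact subset of $O$ on bounded time intervals, and exists for all time.
\end{proof}

Refining the grid produces the path. For a family of menus $(V_t)_{t\geq0}$, abbreviate $\pi_t=\pi_{V_t}$. The profit that $V_t$ earns on the types who strictly prefer it to $u$ is
\[
\alpha_u(t)=\int_{\{u<V_t\}}\pi_t\,dH .
\]

\begin{lemma}\label{lem:path}
There are menus $(V_t)_{t\geq0}$, starting at $V_0$ and depending only on $h$ and $c$, with the following properties.
\begin{enumerate}[(i)]
\item Quality $V_t'(\theta)$ is jointly continuous and nondecreasing in $t$, with $V_t'\leq q^*$ and $V_t'(1)=q^*(1)$. It converges to $q^*(\theta)$ as $t\to\infty$.
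\item The margin $\pi_t(\theta)$ is nonnegative and nondecreasing in $\theta$, and $J(V_t)=e^{-t}J^m$. For each $\theta$, the function $t\mapsto e^t\int_0^\theta\pi_t\,dH$ is nondecreasing.
\item For $s\leq t$, $V_t(\theta)-V_s(\theta)\geq L^{-1}\int_s^t\pi_\rho(\theta)\,d\rho$.
\item For $u\in\U$ and $s\leq t$,
\begin{equation}\label{key}
J(u\vee V_s)\leq J(u\vee V_t)+\int_s^t\alpha_u(\rho)\,d\rho .
\end{equation}
Also $J(u\vee V_t)\leq J(V_t)$, with equality only if $u\leq V_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sequence with $\eta\to0$, $N\to\infty$ and $\epsilon_{N,\eta}\to0$. Interpolate $v(t)$ linearly, with value $0$ at $\theta=0$. The interpolant is in $\U$, because $0\leq v_1/\delta\leq q_1\leq d_1$ and $d_i\leq q_{i+1}\leq d_{i+1}$. It is nondecreasing in $t$ and $Q$-Lipschitz in $\theta$. Apply Helly's selection theorem at each rational $\theta$. Along a subsequence, the interpolants then converge uniformly in $\theta$ to some $V_t\in\U$, for every $t$.

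The linear interpolants of $(k_i)$ are $L$-Lipschitz. If they converge uniformly to $\kappa$ along a further subsequence, then $q_i\leq d_i\leq q_{i+1}$ implies $V_t'=q^*(\kappa)$, which identifies $\kappa$. By the Arzel\`a--Ascoli theorem, $q_i-V_t'(\theta_i)$ and $y_i-\pi_t(\theta_i)$ therefore tend to zero uniformly in $i$. The functions $V_t'$ are equicontinuous, satisfy $V'_t\leq q^*$ and equal $q^*(1)$ at $\theta=1$. The limit at $t=0$ is the monopoly menu.

By (\ref{m}) and (\ref{ydot}),
\[
\frac{d}{dt}\sum_{j\leq i}h_jy_j=h_i\beta_ia_{i+1}-\sum_{j\leq i}h_jm_ja_j\geq-\sum_{j\leq i}h_jy_j,
\]
with equality for $i=N$. Together with Lemma~\ref{lem:grid}, this gives (ii) in the limit. Part (iii) follows from $a_i\geq y_i/L$. The bound $a_i-a_j\leq\epsilon_{N,\eta}$ implies that $V_t-V_s$ is nondecreasing in $\theta$ for $s<t$, so $V_s'\leq V_t'$.

For (iv), fix $\varepsilon>0$. Let $w_i=u(\theta_i)+\varepsilon$ and $x(t)=w\vee v(t)$. By (\ref{m}), $m_i$ is nonincreasing in $v_{i-1}$ and in $v_{i+1}$. So $m_i(x)\leq m_i(v)$ whenever $x_i=v_i$. Consequently, for almost every $t$,
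\[
\frac{d}{dt}J_N(x)=-\delta\sum_{i:\,w_i<v_i}h_im_i(x)a_i\geq-\delta\sum_{i:\,w_i<v_i}h_iy_i(v).
\]
In addition $J_N(x)\leq J_N(v)$, because $J_N$ is concave, its partial derivatives at $v$ are negative, and $x\geq v$.

The interpolants of $x(t)$ are convex and converge uniformly, so their slopes converge almost everywhere. Hence $J_N(x(t))\to\hat J((u+\varepsilon)\vee V_t)$, where
\[
\hat J(w)=\int_0^1\big[S(\theta,\min\{w',q^*\})-w\big]\,dH .
\]
Integrate the differential inequality from $s$ to $t$. By Fatou's lemma, in the limit the sum over $\{w_i<v_i\}$ is bounded by the integral over $\{u+\varepsilon\leq V_\rho\}\subseteq\{u<V_\rho\}$, which is at most $\alpha_u(\rho)$. Letting $\varepsilon\to0$ proves both weak inequalities in (iv) for $\hat J$. Now $\hat J(V_t)=J(V_t)$, and
\[
\hat J(u\vee V_t)-J(u\vee V_t)=\int_{\{u>V_t\}}\big[S(\theta,\min\{u',q^*\})-S(\theta,u')\big]\,dH
\]
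is nonnegative and nonincreasing in $t$. So both inequalities hold for $J$. If $u\vee V_t\neq V_t$, apply the second inequality to the midpoint of these two menus. Strict concavity then gives $J(u\vee V_t)<J(V_t)$.

To prove continuity, let $V_{t-}\leq V_{t+}$ be the one-sided limits, with $V_{0-}=V_0$. At both, $J$ equals $e^{-t}J^m$. Their midpoint lies above $V_s$ for all $s<t$, and above $V_0$. So by (iv), $J$ is at most $e^{-t}J^m$ at the midpoint. Strict concavity forces $V_{t-}=V_{t+}$. Equicontinuity of the derivatives now gives joint continuity of $V_t'(\theta)$.

Finally, $V_\infty=\lim_{t\to\infty}V_t$ has a continuous nonnegative margin with integral zero. Thus $V_\infty(1)=S(1,q^*(1))=\int_0^1q^*(\theta)\,d\theta$. Since $V_\infty'\leq q^*$, it follows that $V_\infty'=q^*$.
\end{proof}

Inequality (\ref{key}) is modelled on the weak formulation of inverse mean curvature flow in \cite{HI}, with profit in the role of area. It replaces all first- and second-order conditions from here on. One consequence of (iii) and continuity will be used repeatedly:
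\begin{equation}\label{strict}
\text{if }\pi_t(\theta)>0\text{ and }s\neq t,\text{ then }V_s(\theta)\neq V_t(\theta).
\end{equation}
The last lemma provides a test for whether a menu is on the path.

\begin{lemma}\label{lem:tight}
For every $T>0$ and $u\in\U$,
\begin{equation}\label{bound}
J(u)\leq J(V_T)+\int_0^T\alpha_u(t)\,dt .
\end{equation}
Equality implies that $u=V_t$ for some $t\in[0,T]$.
\end{lemma}
\begin{proof}
For every $t\in[0,T]$, Lemmas~\ref{lem:mon} and~\ref{lem:path} give
\[
J(u)\leq J(u\vee V_0)\leq J(u\vee V_t)+\int_0^t\alpha_u\leq J(u\vee V_T)+\int_0^T\alpha_u\leq J(V_T)+\int_0^T\alpha_u .
\]
Suppose that equality holds throughout. Then $V_0\leq u\leq V_T$, and $w=u\vee V_t$ satisfies $J(w)=J(V_T)+\int_t^T\alpha_u$. Any menu $\tilde w\geq w$ has $\alpha_{\tilde w}\leq\alpha_u$ and $\tilde w\vee V_t=\tilde w$, so $J(\tilde w)\leq J(w)$ by Lemma~\ref{lem:path}(iv).

It follows that $w$ has no kink in $(0,1)$. Indeed, suppose its one-sided slopes at $\theta_0$ are $q_-<q_+$. Replacing $w$ by its chord on $[\theta_0-\varepsilon,\theta_0+\varepsilon]$ yields a menu above $w$. By (\ref{virtual}), this changes $J$ by
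\[
\varepsilon h(\theta_0)\Big[c(q_-)+c(q_+)-2c\Big(\frac{q_-+q_+}{2}\Big)\Big]+o(\varepsilon),
\]
which is positive for small $\varepsilon$, a contradiction. Taking $t=0$ shows that $u$ is differentiable on $(0,1)$. Taking general $t$ shows that $u'(\theta)=V_t'(\theta)$ whenever $u(\theta)=V_t(\theta)$ and $\theta\in(0,1)$.

By continuity of the path, each $\theta\in(0,1)$ has some $\tau(\theta)\in[0,T]$ with $u(\theta)=V_{\tau(\theta)}(\theta)$. Hence $u'\leq q^*$ and $\pi_u(\theta)=\pi_{\tau(\theta)}(\theta)\geq0$. The margin $\pi_u$ is continuous. It is nondecreasing, because $d\pi_u=(\theta-c'(u'))\,du'$. Since $J(u)\geq J(V_T)>0$, it is positive exactly on some nonempty interval $(\theta_*,1)$.

On this interval, $\tau$ is unique by (\ref{strict}), and therefore continuous. Fix $\theta$ in the interval and let $t=\tau(\theta)$. For $\theta'$ close to $\theta$, Lemma~\ref{lem:path}(iii) and the tangency of $u$ and $V_t$ at $\theta$ give
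\[
\frac{\pi_t(\theta)}{2L}\,|\tau(\theta')-t|\leq|u(\theta')-V_t(\theta')|=o(|\theta'-\theta|).
\]
So $\tau$ has derivative zero everywhere on the interval, and $u=V_t$ on $[\theta_*,1]$ for a single $t$.

If $\theta_*>0$, then $\pi_t(\theta_*)=\pi_u(\theta_*)=0$, so both margins vanish on $(0,\theta_*]$. There, $u-V_t=S(\theta,u')-S(\theta,V_t')$ has the sign of $u'-V_t'$, as both slopes are at most $q^*$. Thus $(u-V_t)^2$ is nondecreasing on $[0,\theta_*]$. It is zero at $\theta_*$, so $u=V_t$ everywhere.
\end{proof}

The search frictions enter only now. The function $\Phi$ is continuous and strictly increasing, with $\Phi(0)=\omega_1$. Define
\[
T=\ln\frac{\Phi(1)}{\omega_1},\qquad r(t)=\Phi^{-1}(\omega_1e^t)\quad\text{for }t\in[0,T],
\]
so $r$ is a continuous cdf on $[0,T]$.

\begin{thm}\label{thm:main}
Under (\ref{R}), there is exactly one equilibrium. It is the distribution of $V_\tau$, where $\tau$ has cdf $r$. Firms earn $\omega_1J^m$. Of any two equilibrium menus, one gives every type weakly higher utility and weakly higher quality.
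\end{thm}
\begin{proof}
\emph{Existence.} Let $\mu$ be the distribution of $V_\tau$ and take any $u\in\U$. For almost every $\theta$,
\begin{equation}\label{layer}
X_\mu(\theta,u(\theta))\,\pi_u(\theta)=\omega_1\Big[1+\int_0^Te^t\one_{\{u(\theta)\geq V_t(\theta)\}}\,dt\Big]\pi_u(\theta).
\end{equation}
If at most one $t\in[0,T]$ has $V_t(\theta)=u(\theta)$, then (\ref{sales}) holds with equality, and (\ref{layer}) follows from $\Phi(r(t))=\omega_1e^t$. Otherwise $V_t(\theta)=u(\theta)$ on an interval of $t$, which contains a rational $t$. For this $t$, (\ref{strict}) gives $\pi_t(\theta)=0$. So $\pi_u(\theta)=0$ at almost all such $\theta$, and (\ref{layer}) holds again.

Let $A(t)=J(V_T)+\int_t^T\alpha_u$. By Lemmas~\ref{lem:mon} and~\ref{lem:path}, $J(u)\leq A(0)$ and $J(u\vee V_t)\leq A(t)$. Integrating (\ref{layer}) gives
\begin{align*}
\frac{\Pi(u,\mu)}{\omega_1}&=J(u)+\int_0^Te^t\big[J(u\vee V_t)-\alpha_u(t)\big]\,dt\\
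&\leq A(0)+\int_0^T\frac{d}{dt}\big[e^tA(t)\big]\,dt=e^TJ(V_T)=J^m .
\end{align*}
For $u=V_s$ with $s\in[0,T]$, (\ref{strict}) and (\ref{layer}) give $\Pi(V_s,\mu)=\omega_1e^sJ(V_s)=\omega_1J^m$. So $\mu$ is an equilibrium. The ordering of menus is Lemma~\ref{lem:path}(i).

\emph{Uniqueness.} Let $\mu$ be any equilibrium, with profit $\bar\Pi$. The deviation to $V_0$ shows that $\bar\Pi\geq\omega_1J^m$. Let $M_n\in\U$ be the maximum of $n$ independent draws from $\mu$. Define
\[
F_t(\theta)=\mu\{u:u(\theta)<V_t(\theta)\},\qquad d\nu_t=\frac{e^t\pi_t}{J^m}\,dH,\qquad f(t)=\int_0^1\Psi(F_t)\,d\nu_t .
\]
Each $\nu_t$ is a probability measure by Lemma~\ref{lem:path}(ii). Since $\Pr(M_n(\theta)<V_t(\theta))=F_t(\theta)^n$,
\begin{equation}\label{alpha}
\sum_n\omega_n\E\,\alpha_{M_n}(t)=J^me^{-t}f(t).
\end{equation}
Put $z(t)=\int_0^te^{t-s}f(s)\,ds$.

For $\mu$-almost every $u$, the deviation to $u\vee V_t$ is unprofitable. It changes profit only on $\{u<V_t\}$, so
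\[
\int_{\{u<V_t\}}X_\mu(\theta,V_t(\theta))\,\pi_t\,dH\leq\int_{\{u<V_t\}}X_\mu(\theta,u(\theta))\,\pi_u\,dH .
\]
Average over $u$. By (\ref{sales}) and $\pi_t\geq0$, the left side is at least $J^me^{-t}\int F_t\Phi(F_t)\,d\nu_t$. The right side becomes the industry's profit from consumers whose best offer is below $V_t$. Tied menus have equal margins almost everywhere, so this profit is
\begin{align*}
\sum_n\omega_n\E\int_{\{M_n<V_t\}}\pi_{M_n}\,dH&=\sum_n\omega_n\E\big[J(M_n)-J(M_n\vee V_t)+\alpha_{M_n}(t)\big]\\
&\leq J^me^{-t}\big[z(t)+f(t)\big].
\end{align*}
The inequality uses Lemma~\ref{lem:mon}, (\ref{key}) and (\ref{alpha}). With $\Gamma(\rho)=\rho\Phi(\rho)-\Psi(\rho)$, we obtain
\begin{equation}\label{gamma}
\int_0^1\Gamma(F_t)\,d\nu_t\leq z(t).
\end{equation}

The function $\Gamma$ is strictly increasing on $[0,1]$, with $\Gamma(0)=0$ and $\Gamma'(\rho)=\rho\Phi'(\rho)$. Let $\Theta=\Psi\circ\Gamma^{-1}$, extended by the constant $1$ above $\Gamma(1)$. Its slope at $\Gamma(\rho)$ is $\Phi(\rho)/(\rho\Phi'(\rho))$. This slope is nonincreasing in $\rho$, because $\ln\Phi(e^x)$ is convex in $x$ for any power series $\Phi$ with nonnegative coefficients. So $\Theta$ is concave and nondecreasing. Jensen's inequality and (\ref{gamma}) give $f\leq\Theta(z)$. Hence, almost everywhere,
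\[
\dot z=z+f\leq z+\Theta(z).
\]
Let $G(x)=\int_0^xd\zeta/(\zeta+\Theta(\zeta))$. The substitution $\zeta=\Gamma(\rho)$ shows that $G(\Gamma(\rho))=\ln(\Phi(\rho)/\omega_1)$, so $G$ is finite and $G(\Gamma(r(t)))=t$. The function $z$ is nondecreasing and locally Lipschitz with $z(0)=0$. The differential inequality therefore implies that $t-G(z(t))$ is nondecreasing and starts at zero. In particular, $z(T)\leq\Gamma(1)=\Phi(1)-1$.

Now compute industry profit using (\ref{bound}) and (\ref{alpha}):
\[
\omega_1J^m\leq\bar\Pi=\sum_n\omega_n\E J(M_n)\leq e^{-T}J^m\big[1+z(T)\big]\leq e^{-T}J^m\Phi(1)=\omega_1J^m .
\]
All of these inequalities are thus equalities. Because $\omega_1>0$, (\ref{bound}) is tight for $\mu$-almost every menu. By Lemma~\ref{lem:tight}, $\mu$ is the distribution of $V_\sigma$ for the random index $\sigma=\ln(J^m/J(u))\in[0,T]$. By (\ref{strict}), $F_t=\Pr(\sigma<t)$ holds $\nu_t$-almost everywhere, so $f(t)=\Psi(\Pr(\sigma<t))$.

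The equality $z(T)=\Gamma(1)$ forces $G(z(t))=t$ on $[0,T]$. Hence $z=\Gamma(r)$, and $f=\Theta(z)=\Psi(r)$ almost everywhere. It follows that $\sigma$ has cdf $r$.
\end{proof}

The intuition for uniqueness is that crossing menus are costly to the industry. By Lemma~\ref{lem:tight}, a menu off the path earns strictly less from captive consumers than the bound that menus on the path attain. Firms could afford this loss only if their offers were on the whole stingier than in the ordered equilibrium. But then some firm would gain by adding a menu from the path to its own. Nor can firms simply absorb the loss, because each can fall back on monopoly pricing.

\subsection{Comparative statics}

Every firm sells the whole range of qualities $[0,q^*(1)]$, because $V_t'$ is continuous. The price of quality $q$ on menu $V_t$ is $\max_\theta[\theta q-V_t(\theta)]$, which is nonincreasing in $t$. So a larger firm is weakly cheaper at every quality. By Lemma~\ref{lem:path}(ii), it also earns a weakly larger share of its profit from the types below any given level.

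The highest index in a consumer's sample has cdf $\Psi(r(t))$, where $r(t)=1$ for $t>T$. Suppose the sample size rises in the likelihood ratio order. Then $\Phi/\omega_1$ rises pointwise, while $\Psi$ and $\omega_1$ fall. The path is unchanged, and $\Psi(r(t))$ falls for every $t$. Thus the utility and the quality of every type increase in the sense of first-order stochastic dominance. Total surplus rises and profit falls.

Convexity of $\Psi$ gives $\Psi(r(t))\leq\omega_1e^t$. As $\omega_1\to0$, the index of the chosen menu therefore tends to infinity in probability, and trade becomes efficient at prices equal to cost. As $\omega_1\to1$, we have $\Psi(r(t))\to1$ for every $t>0$, which is the monopoly outcome of \cite{Diamond}.

\section{Extensions}
\label{sec:ext}

Suppose there are $K$ firms and each consumer sees a uniformly random subset of size $n\leq K$ with probability $\omega_n$. A firm whose rivals all use the mixed strategy $\mu$ earns $\Pi(u,\mu)/K$. So Theorem~\ref{thm:main} gives the unique symmetric mixed equilibrium. When consumers see either one firm or all of them, this solves the nonlinear pricing version of \cite{Varian}.

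Search can be endogenised as in \cite{BJ}. Before learning her type, let each consumer choose between one free quote and two quotes at cost $s>0$. Mean utility $U(t)=\int V_t\,dH$ is bounded, continuous and strictly increasing by Lemma~\ref{lem:path}. If a fraction $\omega\in(0,1)$ of consumers take one quote, then the gain from the second is
\[
B(\omega)=\int_0^1(2\rho-1)\,U\Big(\ln\Big[1+\frac{2(1-\omega)\rho}{\omega}\Big]\Big)\,d\rho .
\]
This is positive and continuous, and tends to zero at both ends of $(0,1)$. The equilibria with $0<\omega<1$ correspond exactly to the solutions of $B(\omega)=s$. There are at least two if $s<\max B$, and none if $s>\max B$.

To study entry, let a mass $\lambda$ of firms pay a fixed cost, and let the number of offers per consumer be Poisson with mean $\lambda$, as in \cite{Butters}. Apply Theorem~\ref{thm:main} to the consumers who receive an offer. The index $\tau$ is uniform on $[0,\lambda]$, and each firm earns $e^{-\lambda}J^m$. The surplus $\Sigma(t)=\int S(\theta,V_t')\,dH$ is nondecreasing, and $\Sigma(0)>J^m$. Welfare gross of entry costs is $W(\lambda)=\int_0^\lambda e^{t-\lambda}\Sigma(t)\,dt$, so
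\[
W'(\lambda)=\Sigma(\lambda)-W(\lambda)\geq e^{-\lambda}\Sigma(\lambda)>e^{-\lambda}J^m .
\]
The social return to entry exceeds the private return at every $\lambda$, so free entry is insufficient.

\section{Discussion}
\label{sec:disc}

Markets with the same tastes and costs draw their menus from the same one-parameter family, however well informed their consumers are. A comparison website that enlarges samples moves firms along the path, but does not change the path. All types gain, and distortions shrink for all of them. Because the equilibrium is unique for given sample sizes, these predictions need no selection among pricing equilibria.

The theorem has limits. It uses (\ref{R}) and the assumption that the lowest type's efficient quality is zero. Both serve to keep the menus on the path convex, so that they are feasible offers and feasible deviations. Without them, quality may have to be ironed along the path, and I do not claim that equilibrium is then ordered or unique. Costs that depend on the buyer's type and asymmetric equilibria among finitely many firms are also not covered.

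\begin{thebibliography}{99}
\bibitem[Armstrong and Vickers(2001)]{AV} Armstrong, M. and J. Vickers (2001): ``Competitive price discrimination,'' \emph{RAND Journal of Economics}, 32, 579--605.
\bibitem[Burdett and Judd(1983)]{BJ} Burdett, K. and K. L. Judd (1983): ``Equilibrium price dispersion,'' \emph{Econometrica}, 51, 955--969.
\bibitem[Butters(1977)]{Butters} Butters, G. R. (1977): ``Equilibrium distributions of sales and advertising prices,'' \emph{Review of Economic Studies}, 44, 465--491.
\bibitem[Chade and Swinkels(2021)]{CS} Chade, H. and J. Swinkels (2021): ``Screening in vertical oligopolies,'' \emph{Econometrica}, 89, 1265--1311.
\bibitem[Diamond(1971)]{Diamond} Diamond, P. A. (1971): ``A model of price adjustment,'' \emph{Journal of Economic Theory}, 3, 156--168.
\bibitem[Fabra and Montero(2022)]{FM} Fabra, N. and J.-P. Montero (2022): ``Product lines and price discrimination in markets with information frictions,'' \emph{Management Science}, 68, 981--1001.
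\bibitem[Garrett et al.(2019)]{GGM} Garrett, D. F., R. Gomes and L. Maestri (2019): ``Competitive screening under heterogeneous information,'' \emph{Review of Economic Studies}, 86, 1590--1630.
\bibitem[Garrett et al.(2021)]{GGM2} Garrett, D. F., R. Gomes and L. Maestri (2021): ``Oligopoly under incomplete information: On the welfare effects of price discrimination,'' Toulouse School of Economics Working Paper 1282.
\bibitem[Huisken and Ilmanen(2001)]{HI} Huisken, G. and T. Ilmanen (2001): ``The inverse mean curvature flow and the Riemannian Penrose inequality,'' \emph{Journal of Differential Geometry}, 59, 353--437.
\bibitem[Lester et al.(2019)]{LSVZ} Lester, B., A. Shourideh, V. Venkateswaran and A. Zetlin-Jones (2019): ``Screening and adverse selection in frictional markets,'' \emph{Journal of Political Economy}, 127, 338--377.
\bibitem[Mussa and Rosen(1978)]{MR} Mussa, M. and S. Rosen (1978): ``Monopoly and product quality,'' \emph{Journal of Economic Theory}, 18, 301--317.
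\bibitem[Rochet and Stole(2002)]{RS} Rochet, J.-C. and L. A. Stole (2002): ``Nonlinear pricing with random participation,'' \emph{Review of Economic Studies}, 69, 277--311.
\bibitem[Varian(1980)]{Varian} Varian, H. R. (1980): ``A model of sales,'' \emph{American Economic Review}, 70, 651--659.
\end{thebibliography}
\end{document}
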